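\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\rel}{\nrightarrow}
\newcommand{\WW}{\mathbf{WW}}
\newcommand{\WWi}{\mathbf{WW}^{\mathrm{imm}}}
\newcommand{\WWc}{\mathbf{WW}^{\mathrm{cpt}}}
\newcommand{\Iso}{\mathbf{Iso}}
\newcommand{\Lag}{\mathbf{Lag}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Lagrangian spaces and the completion of the symplectic category}
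\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Synopsis}
Canonical relations between symplectic manifolds can be composed only under a transversality condition. Wehrheim and Woodward completed them to a category by generators and relations. The morphisms of this universal completion have been identified for symplectic vector spaces, and we determine them for arbitrary symplectic manifolds.

A morphism from $X$ to $Y$ is the same thing as a \emph{Lagrangian space}. This is a $C^\infty$-scheme over $X\times Y$, equipped with a primitive of the symplectic form up to second order, which is locally the critical scheme of a possibly degenerate generating family. Composition is the fibre product. The answer is the same for embedded and for immersed canonical relations. If only compact symplectic manifolds and compact immersed relations are allowed, one obtains exactly the compact Lagrangian spaces.

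The proof rests on two global results. A Lagrangian submanifold is determined, near its intersection with a coisotropic one and up to an isotopy fixing the latter, by the Lagrangian space that they cut out. Conversely, every Lagrangian space is cut out in this way.

\section{Introduction}
\subsection{Conventions and notations}
\begin{itemize}
\item Manifolds are smooth, Hausdorff, second countable, without boundary and of pure finite dimension. They may be empty or disconnected. Submanifolds are embedded, but need not be closed.
\item $\overline X$ is $X$ with the opposite symplectic form. Relations are written with $\rel$, transposes with $\dagger$, and diagonals with $\Delta$.
\item $T^*B$ carries the form $d\lambda$, where $\lambda=\eta\,dy$ is the Liouville form.
\item An \emph{ideal} on a manifold is a locally finitely generated sheaf of ideals of smooth functions.
\item We freely use Hadamard's lemma, the transversality theorem, the Morse lemma with parameters and the Lagrangian neighbourhood theorem. For a Lagrangian immersion $L\to X$, the last of these extends the immersion to a local symplectomorphism from a neighbourhood of the zero section of $T^*L$.
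\end{itemize}

\subsection{Motivation}
In the thesis of Contreras \cite{Con}, see also \cite{CC}, the Poisson sigma model is encoded by immersed canonical relations, which play the roles of product, unit and inverse. These live in an extended symplectic category whose composition is only partially defined. The axioms of a relational symplectic groupoid must therefore require, one composite at a time, that the result be again an immersed Lagrangian. As observed at the end of \cite{Con}, this fails once the surface has a handle, even for a linear Poisson structure. The same difficulty meets every attempt to regard a classical field theory as a functor to Weinstein's symplectic ``category'' \cite{W10}.

Two general remedies are known. Wehrheim and Woodward \cite{WW} take formal words in canonical relations, and allow two adjacent letters to be composed when they are strongly transversal. This completion is universal, and categories built in this way serve as targets of topological field theories \cite{CM}. However, the definition does not say what a morphism is, or when two words are equal. Weinstein \cite{W11} proved that every word can be shortened to length two. Li-Bland and Weinstein \cite{LW} solved the linear problem: a morphism between symplectic vector spaces is a linear canonical relation together with a nonnegative integer. To our knowledge, no description was available in the nonlinear case.

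The second remedy is to use derived fibre products \cite{PTVV,Cal}. It gives a category of geometric objects, but it does not say which of them, and which identifications between them, are forced by the composition of ordinary canonical relations.

We show that the universal completion is itself geometric, and that no derived structure is needed to describe it. A word $(L_1,\dots,L_n)$ has a space of trajectories $L_1\times_{X_1}\dots\times_{X_{n-1}}L_n$, which we regard as a scheme. This scheme carries a trace of the classical action. These two data form a complete invariant, and a local condition describes the values it takes.

Several ingredients come from earlier work. Over a point, our actions are the smooth version of Joyce's d-critical structures \cite{J15}, which Bussi \cite{Bus} attached to complex Lagrangian intersections. In derived algebraic geometry, local generating families for Lagrangians were obtained by Joyce and Safronov \cite{JS}. The local ancestors of Theorem \ref{rigid} are Tougeron's lemma on perturbations in the square of the Jacobian ideal \cite{Tou}, H\"ormander's equivalence of phase functions \cite{Hor}, and the study of the contact of two Lagrangian germs by Golubitsky and Guillemin \cite{GG}. Lemmas \ref{names} and \ref{two} are versions of results in \cite{W11,LW}.

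\subsection{Summary of the main results}
Let $\WW$ be the Wehrheim--Woodward category generated by closed embedded canonical relations. Let $\WWi$ be the one generated by immersed relations, which are the morphisms used in \cite{Con}. Let $\WWc$ be the version of $\WWi$ in which all objects and all generators are compact.
\begin{enumerate}
\item \textbf{Theorem \ref{main}.} \emph{Lagrangian spaces form a category $\Lag$ under fibre product, and passing to trajectories gives isomorphisms of categories $\WW\cong\WWi\cong\Lag$.}

Thus two words are equal if and only if their schemes of trajectories are isomorphic, compatibly with the end points and the actions.

\item \textbf{Theorem \ref{compact}.} \emph{$\WWc$ is isomorphic to the category of compact symplectic manifolds and compact Lagrangian spaces.}

Even for compact manifolds, no global information about the intermediate manifolds of a word survives.

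\item \textbf{Theorems \ref{rigid} and \ref{exist}.} \emph{Every Lagrangian space over $X$ is the intersection of $X\times\R^m$ with a Lagrangian submanifold of $X\times\overline{T^*\R^m}$. Once the embedding in $X\times\R^m$ is fixed, the germ of this submanifold is unique up to a Hamiltonian isotopy fixing $X\times\R^m$ pointwise.}

No transversality, cleanness, analyticity or compactness is assumed.

\item \textbf{Proposition \ref{maximal}.} \emph{Lagrangian spaces are characterized among isotropic spaces by a condition on tangent spaces and a maximality property.}
\end{enumerate}

\subsection{Structure of the paper}
Section 2 defines the three categories. Section 3 introduces Lagrangian spaces and constructs the trajectory functor. Section 4 proves the classification, and Section 5 treats the compact case. Section 6 gives examples, including the handles of the Poisson sigma model, and Section 7 lists what remains open.

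\section{The Wehrheim--Woodward categories}
In this section we fix the definitions and reduce the problem to words of length two that start at a point.

\begin{definition}
An \emph{immersed canonical relation} $L\colon X\rel Y$ is a Lagrangian immersion $L\to\overline X\times Y$, up to diffeomorphism of $L$. It is a \emph{canonical relation} if it is a closed embedding. A pair $L_1\colon X\rel Y$, $L_2\colon Y\rel W$ is \emph{transversal} if the two maps to $Y$ are transversal. Then $L_2\circ L_1:=L_1\times_YL_2$ is an immersed canonical relation. The pair is \emph{strongly transversal} if, in addition, $L_1$, $L_2$ and $L_2\circ L_1$ are canonical relations.
\end{definition}

\begin{definition}
The objects of $\WW$ are the symplectic manifolds. Its morphisms are generated by symbols $[L]$, one for each canonical relation, subject to $[\Delta_X]=\id_X$ and to
\[
[L_2][L_1]=[L_2\circ L_1]
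\]
for strongly transversal pairs. The category $\WWi$ is defined in the same way from immersed canonical relations and transversal pairs. The category $\WWc$ is defined like $\WWi$, using only compact symplectic manifolds and compact $L$.
\end{definition}

The next two lemmas hold in all three categories. Each composition of relations in their proofs is transversal by inspection, and strongly transversal if the given relations are canonical relations.

Taking the product with an identity relation preserves the defining equations, so it defines a functor. For $f\colon X\to Y$ and $g\colon\pt\to\overline X\times Y$, put
\[
\nm f=(\id_{\overline X}\times f)[\Delta]\colon\pt\to\overline X\times Y,\qquad
g^\flat=[\Delta^\dagger\times\id_Y](\id_X\times g)\colon X\to Y .
\]
For a generator, $\nm L$ is just $L$, regarded as a relation starting at $\pt$.

\begin{lemma}\label{names}
$\nm f^{\,\flat}=f$.
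\end{lemma}
\begin{proof}
For a generator $L$ we have $[\Delta^\dagger\times\id][\id\times L]=[\Delta^\dagger\times L]=[L][\Delta^\dagger\times\id]$. Applying this to each letter of $f$ gives $\nm f^{\,\flat}=f\,[\Delta^\dagger\times\id_X][\id_X\times\Delta]=f$.
\end{proof}

For $B\colon\pt\rel P$, let $R_B\colon X\times\overline P\rel X$ be the relation $X\times B\ni(x,b)\mapsto((x,b),x)$. We allow ourselves to permute the factors of a product.

\begin{lemma}\label{two}
For generators $B\colon\pt\rel P$ and $L\colon P\rel X$,
\begin{equation}\label{swap}
[L][B]=[R_B][\nm L]=[R_{\Delta_P}][\nm L\times B].
\end{equation}
Every morphism $\pt\to X$ has the form $[L][B]$.
\end{lemma}
\begin{proof}
Let $T=\nm L\times\id_P\colon P\rel X\times\overline P\times P$. Equation \eqref{swap} follows from
\[
R_{\Delta_P}\circ T=L,\qquad T\circ B=\nm L\times B=(\id\times B)\circ\nm L,\qquad R_{\Delta_P}\circ(\id\times B)=R_B .
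\]
For any generator $L'$ starting at $X$, we get $[L'][L][B]=[L'\circ R_B][\nm L]$. The last assertion follows by induction on the length.
\end{proof}

\begin{lemma}\label{full}
The natural functor $\WW\to\WWi$ is surjective on morphisms.
\end{lemma}
\begin{proof}
Extend a Lagrangian immersion $L\to\overline X\times Y$ to a local symplectomorphism $\varphi$ on a neighbourhood $O$ of the zero section of $T^*L$. The zero section $\pt\rel O$ and the graph of $\varphi$ are canonical relations, and their transversal composite is $\nm L$. Now apply Lemma \ref{names}.
\end{proof}

\section{Lagrangian spaces and the main construction}
We now describe the objects that will turn out to be the morphisms of $\WW$.

\subsection{Spaces}
An ideal $I$ on a manifold $U$ defines a \emph{space} $V(I)$, namely its zero set with the sheaf $C^\infty_U/I$. A morphism $V(I)\to V(I')$ is given locally by smooth maps $\varphi$ with $\varphi^*I'\subset I$. Two such maps give the same morphism when they are \emph{congruent modulo $I$}, which means that their coordinate expressions differ by elements of $I$. These are $C^\infty$-schemes in the sense of \cite{J19}. A manifold is the space $V(0)$.

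We need only the following elementary facts.
\begin{itemize}
\item Fibre products over a manifold exist. They are defined by the evident equations.
\item The tangent space $T_zZ$ of $Z=V(I)$ is the common kernel of the $d_zf$ with $f\in I$. By the implicit function theorem, a morphism that is injective on $T_zZ$ is an embedding near $z$.
\item Every space has a closed embedding in some $\R^m$, because $U$ has one.
\item A morphism $V(I)\to\R^m$ extends to a smooth map on $U$, by a partition of unity.
\end{itemize}

\subsection{Actions}
Let $(X,\omega)$ be symplectic, and let $j\colon Z\to X$ be a morphism from a space. A \emph{probe} consists of a manifold $U$, a smooth map $u\colon U\to X$, an ideal $I$ on $U$, and a morphism $V(I)\to Z$ over $X$. It is a \emph{chart} if $V(I)\to Z$ is an isomorphism. A \emph{map of probes} is a smooth map $\varphi\colon U'\to U$ with $u\varphi=u'$ and $\varphi^*I\subset I'$, compatible with the morphisms to $Z$. On the zero set of $I$ consider the quotient sheaf
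\[
\mathcal A_U=\{\theta\in I\Omega^1_U \mid d\theta=u^*\omega\}\,/\,d(I^2).
\]
Sections of these sheaves pull back along maps of probes.

\begin{definition}
An \emph{action} $\Theta$ on $Z$ assigns to each probe a section $\Theta_U$ of $\mathcal A_U$, compatibly with pullback. An \emph{isotropic space} over $X$ is a triple $(Z,j,\Theta)$. Isomorphisms and embeddings of isotropic spaces are required to preserve $j$ and $\Theta$.
\end{definition}

If $\gamma$ is a local primitive of $\omega$, we can write $\theta=u^*\gamma-df$. A germ of $\mathcal A_U$ is therefore the same as a function $f$, modulo $I^2+\R$, such that $df\equiv u^*\gamma$ modulo $I$.

\begin{lemma}\label{action}
\begin{enumerate}
\item[(a)] Two maps of probes $\varphi_0,\varphi_1\colon U'\to U$ that are congruent modulo $I'$ induce the same pullback.
\item[(b)] If $U$ is a chart, then $\Theta\mapsto\Theta_U$ is a bijection from actions to sections of $\mathcal A_U$.
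\end{enumerate}
\end{lemma}
\begin{proof}
(a) Work in coordinates, with $\theta=u^*\gamma-df$. The components of $\delta=\varphi_1-\varphi_0$ lie in $I'$. By Taylor's formula, modulo $I'^2$,
\[
f\varphi_1-f\varphi_0\equiv df_{\varphi_0}(\delta)\equiv\gamma_{u'}(du_{\varphi_0}\delta)\equiv\gamma_{u'}(u\varphi_1-u\varphi_0)=0 .
\]

(b) Let $\tilde U=U\times X$, with the projection to $X$ and the ideal $\tilde I$ generated by $I$ and the equations of the graph of $u$. This is again a chart. Every probe $U'$ maps locally to $\tilde U$, by a map that is unique modulo $I'$. By (a), actions correspond bijectively to sections of $\mathcal A_{\tilde U}$.

It remains to show that restriction to the graph, $\mathcal A_{\tilde U}\to\mathcal A_U$, is bijective. Use coordinates $x$ on $X$ and put $v=x-u$. Modulo $\tilde I^2$, a function on $\tilde U$ has the form $\tilde f=f+g\cdot v$. Here $f$ and $g$ are functions on $U$, determined modulo $I^2$ and $I$ respectively. The condition $d\tilde f\equiv\gamma$ modulo $\tilde I$ says that $df\equiv u^*\gamma$ and $g\equiv\gamma_u$ modulo $I$. So $\tilde f$ exists and is determined by $f$.
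\end{proof}

In particular, a manifold $Z$ has an action if and only if $j^*\omega=0$, and then the action is unique.

\subsection{Composition}
Let $Z_1$ and $Z_2$ be isotropic spaces over $\overline X\times Y$ and $\overline Y\times W$. Consider a probe $U$ of $Z_1\times_YZ_2$, with map $(x,w)\colon U\to X\times W$. Locally, choose a smooth map $y\colon U\to Y$ extending the morphism $V(I)\to Y$. Then $U$ becomes a probe of $Z_1$ through $(x,y)$, and of $Z_2$ through $(y,w)$. We set
\begin{equation}\label{sum}
\Theta_U=\Theta^1_{U,(x,y)}+\Theta^2_{U,(y,w)} .
\end{equation}

\begin{proposition}\label{functor}
Formula \eqref{sum} defines an action on $Z_1\times_YZ_2$. Symplectic manifolds and isomorphism classes of isotropic spaces form a category $\Iso$. There are functors $\Xi$ from $\WW$, $\WWi$ and $\WWc$ to $\Iso$ with $\Xi[L]=L$. Moreover, $\Xi(\nm f)\cong\Xi(f)$ and $\Xi(g^\flat)\cong\Xi(g)$ as isotropic spaces over $\overline X\times Y$.
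\end{proposition}
\begin{proof}
The terms $y^*\omega_Y$ cancel in the differential of \eqref{sum}. To see that the choice of $y$ is irrelevant, equip $U\times Y$ with the ideal generated by $I$ and the graph of $y$. Form the sum \eqref{sum} on this probe, using the projection to $Y$. Any two extensions $y,y'$ give maps of probes $U\to U\times Y$ over $X\times W$ that are congruent modulo $I$, so Lemma \ref{action}(a) applies.

Compatibility with pullback and associativity are now clear. The action of a diagonal vanishes on any probe whose map has the form $(w,w)$, because such a probe maps to the chart $V(0)$. Taking $y=w$ or $y=x$ shows that diagonals are identities.

A transversal fibre product of manifolds is a manifold, and so has only one action. Hence $\Xi$ respects the defining equations.

For the last assertion, the underlying spaces are evidently the same. By uniqueness, the action of $\Delta\times L$ is the sum of the actions of the two factors. If we use the same extension for all copies of $X$ in \eqref{sum}, the diagonal factors contribute zero.
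\end{proof}

We call $\Xi(f)$ the \emph{space of trajectories} of $f$.

\subsection{Presentations}
Let $B\subset P$ be a closed Lagrangian submanifold. Put $Q=X\times\overline P$ and $C=X\times B$, and let $\Omega$ be the symplectic form of $Q$. A \emph{presentation} is a Lagrangian submanifold $N\subset Q$. Choose an open set $O\subset Q$ in which $N$ is closed. Let $R_B|_O\colon O\rel X$ be the graph of the projection $C\cap O\to X$, which is a canonical relation. We obtain
\[
\langle N\rangle=[R_B|_O][N]\in\WW(\pt,X),\qquad Z(N)=\Xi\langle N\rangle .
\]
The space $Z(N)$ is the intersection $N\cap C$, with ideal the sum of the ideals of $N$ and $C$. We regard it as a subspace of $C$.

A symplectomorphism $\psi\colon O\to O'$ between open subsets of two such manifolds $Q,Q'$ is \emph{admissible} if it maps $C\cap O$ onto $C'\cap O'$ and commutes there with the projections to $X$. Its graph $\Gamma_\psi$ satisfies $R_{B'}|_{O'}\circ\Gamma_\psi=R_B|_O$ and $\Gamma_\psi\circ N=\psi N$, both strongly transversally. Therefore
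\begin{equation}\label{adm}
\langle\psi N\rangle=\langle N\rangle,\quad\text{and $\psi$ restricts to an isomorphism of isotropic spaces }Z(N)\to Z(\psi N).
\end{equation}

When $P=T^*B$ we write $Q=Q_B$, so that $\Omega=\omega-d\lambda$. We abbreviate $Q_{\R^m}$ to $Q_m$. In this case $N$, with its projection to $X$ and the ideal generated by the momenta $\eta|_N$, is a chart of $Z(N)$, and
\begin{equation}\label{theta}
\Theta_N=\lambda|_N .
\end{equation}
Indeed, $O$ is a chart of $R_B|_O$, with map $(\id,\pr_X)$ and ideal $I_C=(\eta)$. The form $\lambda$ defines a section of $\mathcal A_O$, so it is the unique action of this relation. Formula \eqref{sum}, with $y$ the inclusion of $N$, gives \eqref{theta}.

\subsection{Generating families}
Let $(q,p)$ be Darboux coordinates on $X$, with $\omega=d(p\,dq)$. Let $F(q,y)$ be any smooth function, where $y\in\R^k$. Define a subspace of $X\times\R^k$ and an action on it by
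\[
Z_F=V(p-\partial_qF,\ \partial_yF),\qquad\Theta_{X\times\R^k}=p\,dq-dF .
\]
By \eqref{theta} and Lemma \ref{action}(b), $Z_F=Z(N_F)$, where
\[
N_F=\{p=\partial_qF,\ \eta=-\partial_yF\}\subset Q_k .
\]
Forgetting $p$ identifies $Z_F$ with $V(\partial_yF)$. The formulas show that $Z_F$ is unchanged, up to isomorphism, by a change of variables $y'=y'(q,y)$ and by adding to $F$ a nondegenerate quadratic form in new variables.

\begin{definition}
An isotropic space is \emph{Lagrangian} if it is locally isomorphic to spaces of the form $Z_F$.
\end{definition}

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] Let $N_0,N_1\subset Q_B$ be presentations passing through $z\in C$. After an admissible change of coordinates near $z$, both have the form $N_i=N_{F_i}$. In particular, every $Z(N)$ is Lagrangian.
\item[(b)] Near any point $z$, a Lagrangian space is isomorphic to some $Z_F$ with $d_z(\partial_yF)=0$.
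\end{enumerate}
\end{lemma}
\begin{proof}
(a) In local coordinates, $Q$ is a symplectic vector space and $C$ is a coisotropic subspace. Put $K=C^\perp$. The subspace $\Lambda=(T_zN_0\cap C)+K$ is Lagrangian, and so is its image $\ell$ in $C/K=X$. Choose a Lagrangian subspace $\Pi$ transversal to $T_zN_0$, $T_zN_1$ and $\Lambda$. Then $\Pi\cap K=0$, hence $\Pi+C=Q$.

Write $\Pi=(\Pi\cap C)\oplus\Pi'$. The subspace $K\oplus\Pi'$ is symplectic. Its orthogonal lies in $C$ and contains $\Pi\cap C$ as a Lagrangian subspace. So we can choose linear Darboux coordinates whose $y$-axes span $K$, whose $\eta$-axes span $\Pi'$ and whose $p$-axes span $\Pi\cap C$. In these coordinates $C=\{\eta=0\}$, the functions $(q,p)|_C$ descend to Darboux coordinates on $X$, and each $N_i$ is a graph over $(q,y)$.

(b) Apply (a) to a local model $N_0=N_F$. Since $\Pi$ is transversal to $\Lambda$, the map $dq$ is an isomorphism on $\ell$, and so is surjective on $T_zZ$. By the Morse lemma with parameters we may split off a quadratic form and assume $\partial_y^2F(z)=0$. Then $T_zZ$ is the kernel of $(\delta q,\delta y)\mapsto\partial_y\partial_qF(z)\,\delta q$. The surjectivity of $dq$ forces $\partial_y\partial_qF(z)=0$.
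\end{proof}

The definition can also be stated without local models.

\begin{proposition}\label{maximal}
An isotropic space $Z$ is Lagrangian if and only if, at every point $z$,
\begin{enumerate}
\item[(i)] the subspace $dj(T_zZ)$ is Lagrangian;
\item[(ii)] every embedding of a neighbourhood of $z$ into an isotropic space, if bijective on $T_zZ$, is an isomorphism near $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i). Choose Darboux coordinates on $X$ and functions $y$ on $Z$ such that $(q,y)$ induces an isomorphism $T_zZ\to\R^{n+k}$. Near $z$ we then have $Z=V(I)\subset\R^{n+k}$. Extend $p\circ j$ to a smooth map $\tilde p(q,y)$. On the resulting chart the action is represented by a form $\tilde p\,dq-dF\in I\Omega^1$. Hence $\partial_yF$ and $\tilde p-\partial_qF$ lie in $I$. This gives an embedding of isotropic spaces $Z\subset Z_F$, which is bijective on $T_zZ$. If (ii) holds, then $Z=Z_F$ near $z$.

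Conversely, let $Z=Z_F$ be as in Lemma \ref{local}(b). Then (i) holds, and $I=(\partial_yF)$ lies in $\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal at $z$. Let $Z\subset Z'$ be an embedding as in (ii). Extend $y$ to $Z'$ and apply the first paragraph to $Z'$. We obtain $Z'=V(I')\subset Z_{F'}$, with $(\partial_yF')\subset I'\subset I$. Comparing the actions on $Z$ gives $F'-F\in I^2+\R$. Thus $\partial_yF'-\partial_yF\in\mathfrak mI$. By Nakayama's lemma $(\partial_yF')=I$ at $z$, so $I'=I$ near $z$.
\end{proof}

\section{The classification of morphisms}
We first put every morphism in a normal form. We then prove the uniqueness and existence theorems for these normal forms.

\subsection{Normal forms}
\begin{lemma}\label{moves}
\begin{enumerate}
\item[(a)] The morphism $\langle N\rangle$ is independent of $O$ and depends only on the germ of $N$ along $N\cap C$.
\item[(b)] Let $N\subset Q_B$, and let $E\to B$ be a vector bundle. There is a presentation $N^E\subset Q_E$ with $\langle N^E\rangle=\langle N\rangle$. The isotropic space $Z(N^E)$ is $Z(N)$, placed in $X\times E$ by the zero section.
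\item[(c)] Every morphism in $\WW(\pt,X)$ equals $\langle N\rangle$ for some $m$ and some $N\subset Q_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to show that $O$ can be replaced by any smaller open set $O'$ containing $N\cap C$. Put $O_1=O\setminus(C\setminus O')$. This set is open, contains $N$ and $O'$, and satisfies $C\cap O_1=C\cap O'$. The graphs $\iota_1\colon O_1\rel O$ and $\iota_2\colon O'\rel O_1$ of the inclusions are closed, so they are canonical relations. The four compositions
\[
\iota_1\circ N=N,\qquad R_B|_O\circ\iota_1=R_B|_{O_1},\qquad R_B|_{O'}\circ\iota_2^\dagger=R_B|_{O_1},\qquad\iota_2^\dagger\circ N=N\cap O'
\]
are strongly transversal. Hence $[R_B|_O][N]=[R_B|_{O_1}][N]=[R_B|_{O'}][N\cap O']$.

(b) Let $r\colon E\to B$ be the projection, and let $\rho(w)=|w|^2$ for some fibre metric. Consider the canonical relation
\[
\Gamma=\big\{\big((x,r(w),\xi),\ (x,w,dr_w^{T}\xi+d\rho_w)\big)\big\}\colon Q_B\rel Q_E .
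\]
Its transpose is the graph of a submersion $\kappa$ from a closed submanifold of $Q_E$ onto $Q_B$. Put $N^E=\kappa^{-1}(N)$ and $O'=Q_E\setminus\kappa^{-1}(Q_B\setminus O)$. Restrict $\Gamma$ to a relation $O\rel O'$. Then $\Gamma\circ N=N^E$ strongly transversally.

In an orthonormal trivialization, with $w=(b,v)$, the covector $dr^T\xi+d\rho$ is $(\xi,2v)$. Hence $R_E|_{O'}\circ\Gamma=R_B|_O$, again strongly transversally, with the intersection lying over $v=0$. Both claims follow.

(c) By Lemma \ref{two}, the morphism is $\langle N\rangle$ for a presentation in some $X\times\overline P$. By (a), \eqref{adm} and the Lagrangian neighbourhood theorem, we may assume $P=T^*B$. Embed $B$ in $\R^m$ and apply (b) to the normal bundle, whose total space is diffeomorphic to an open subset of $\R^m$.
\end{proof}

\subsection{Rigidity}
A Hamiltonian in $I_C^2$ has a vector field that vanishes on $C$. Its flow is therefore defined up to time one near $C$, fixes $C$ pointwise, and is admissible.

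\begin{theorem}\label{rigid}
Let $N_0,N_1\subset Q_B$ be presentations. Suppose that $Z(N_0)$ and $Z(N_1)$ are the same subspace $Z$ of $C$ and carry the same action. Then there is a time-dependent Hamiltonian $H_t\in I_C^2$, defined near $Z$, whose time-one flow maps the germ of $N_0$ along $Z$ to that of $N_1$.
\end{theorem}
\begin{proof}
We construct two isotopies, which can then be concatenated. The first makes $N_0$ tangent to $N_1$ along $Z$.

\medskip\noindent\emph{Step 1: the tangent spaces.}
Let $K=TC^\perp$. The linear symplectic maps of $T_zQ$ that fix $T_zC$ pointwise are the shears
\[
L_S\colon v\mapsto v+S\,\eta(v),\qquad S\in\operatorname{Sym}^2K_z,
\]
where $\eta(v)\in K_z^*$ is the normal component of $v$. A smooth family of shears over an open subset of $C$ is the derivative along $C$ of the time-one flow of $\pm\frac12S(\eta,\eta)\in I_C^2$.

We look for a smooth $S$ with $L_S(T_zN_0)=T_zN_1$ for every $z\in Z$. This condition says that $\Omega(L_Sv_0,v_1)=0$ for all $v_i\in T_zN_i$, so it is affine in $S$. By a partition of unity, it is enough to solve it locally.

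Take coordinates as in Lemma \ref{local}(a), with $N_i=N_{F_i}$. Equality of the subspaces implies that $\partial_yF_0$ and $\partial_yF_1$ generate the same ideal $I$ in the variables $(q,y)$. Equality of the actions, restricted to $p=\partial_qF_0$, implies that $F_1-F_0\in I^2+\R$. Write
\[
F_1-F_0=\text{const}+\tfrac12A(\partial_yF_0,\partial_yF_0),
\]
with $A$ a smooth symmetric matrix. Put $D_i=d(\partial_yF_i)$ and $h=\partial_y^2F_0$. At the points of $Z$,
\[
\Hess(F_1-F_0)=D_0^TAD_0,\qquad D_1=(1+hA)D_0 .
\]

The matrix $1+hA$ is invertible at these points. Indeed, $\ker D_0=T_zZ=\ker D_1$, so $1+hA$ is injective on the image of $D_0$. Any vector in its kernel lies in the image of $h$, which is contained in the image of $D_0$.

The shear $L_S$ moves the tangent vector of $N_0$ over $v=(\delta q,\delta y)$ to a vector over $v-(0,SD_0v)$, without changing its momenta. So $L_S(T_zN_0)=T_zN_1$ if and only if
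\[
\Hess(F_1-F_0)=D_1^TSD_0 .
\]
This is solved by $S=(1+Ah)^{-1}A=A(1+hA)^{-1}$, which is smooth and symmetric.

Apply the resulting flow to $N_0$. By \eqref{adm} the hypotheses are preserved. We may now assume that $T_zN_0=T_zN_1$ for all $z\in Z$.

\medskip\noindent\emph{Step 2: $N_1$ is the graph of $dg$, with $g\in I^2$.}
From now on $I$ denotes the ideal of $Z$ in $N_0$, and $I_Z$ its ideal in $Q$. Identify a neighbourhood of $N_0$ with an open subset of $T^*N_0$. Let $\pi$ be the projection and $\beta_0$ the Liouville form, so that $d\beta_0=\Omega$.

The map $\pi|_{N_1}$ is the identity on $Z$ and a local diffeomorphism at each point of $Z$. It is therefore a diffeomorphism between neighbourhoods of $Z$. Thus $N_1$ is, near $Z$, the graph of a closed one-form $\alpha$, which vanishes together with its first derivatives at the points of $Z$. Let $s_t\colon N_0\to Q$ be the section $t\alpha$. Since $Z$ is a subspace of both $N_0$ and $N_1$, the maps $s_0$ and $s_1$ are congruent modulo $I$.

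Let $\theta\in I_Z\Omega^1$ locally represent the action of $Z$ on the chart $(Q,\pr_X,I_Z)$, and put $\beta=\theta-\lambda$. Then $d\beta=\Omega$. By \eqref{theta}, both $s_0^*\beta$ and $s_1^*\beta$ lie in $d(I^2)$. Locally $\beta-\beta_0=df$, and $df\in I_Z\Omega^1$ because $\theta$, $\lambda$ and $\beta_0$ all lie in $I_Z\Omega^1$. Taylor's formula gives $s_1^*f-s_0^*f\in I^2$. Therefore
\[
\alpha=s_1^*\beta_0-s_0^*\beta_0=s_1^*\beta-s_0^*\beta-d(s_1^*f-s_0^*f)\in d(I^2).
\]
Local primitives of $\alpha$ in $I^2$ vanish on $Z$, so they agree near $Z$. Hence $\alpha=dg$ on a neighbourhood of $Z$, with $g\in I^2$.

\medskip\noindent\emph{Step 3: the graphs $N_t$ of $t\alpha$ all meet $C$ in $Z$.}
Work near $z\in Z$, with cotangent coordinates $(x,\xi)$ on $T^*N_0$ and momenta $\eta_1,\dots,\eta_k$ coming from coordinates on $B$. The components of $e=s_0^*\eta$ generate $I$. Write $g=\frac12A(e,e)$, with a new symmetric matrix $A$. Let $D=\partial_x\eta$ and $E=\partial_\xi\eta$, evaluated at $z$.

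Since the Hessian of $g$ vanishes at $z$, we have $D^TAD=0$ there. Since the $\eta_i$ Poisson commute, $ED^T=DE^T$. By Hadamard's lemma,
\[
s_t^*\eta=(1+tM_t)\,e,
\]
where $M_t$ is a smooth matrix with $M_t(z)=ED^TA$. Now
\[
M_t(z)^2=ED^TA\,(ED^T)A=E\,(D^TAD)\,E^TA=0 .
\]
Hence $1+tM_t$ is invertible near $z$ for all $t\in[0,1]$.

\medskip\noindent\emph{Step 4: the second isotopy.}
By Step 3 we can write locally $g=\frac12A_t(s_t^*\eta,s_t^*\eta)$, with $A_t$ smooth in all variables. The function $\frac12(A_t\circ\pi)(\eta,\eta)$ lies in $I_C^2$ and agrees with $g\circ\pi$ on $N_t$. A partition of unity gives a function $G_t\in I_C^2$, defined near $Z$, with the same property.

For the appropriate sign, the flow of $\pm g\circ\pi$ is translation by $t\,dg$, which carries $N_0$ to $N_t$. The difference $G_t-g\circ\pi$ vanishes on the Lagrangian $N_t$, so its Hamiltonian vector field is tangent to $N_t$. Hence the flow of $\pm G_t$ also carries the germ of $N_0$ to that of $N_t$.
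\end{proof}

\subsection{Existence}
\begin{theorem}\label{exist}
Let $Z$ be a Lagrangian space over $X$, and let $e\colon Z\to\R^m$ be a closed embedding. Regard $Z$ as a subspace of $C=X\times\R^m$ through $(j,e)$. Then there is a presentation $N\subset Q_m$ with $Z(N)=Z$ as isotropic spaces.
\end{theorem}
\begin{proof}
We first solve the problem near a point $z$. Write $Z=Z_F$ as in Lemma \ref{local}(b), so that $T_zZ$ is the whole $(q,y)$-space. Extend $e$ to a smooth map $\tilde e(q,y)$. The matrix $\partial_y\tilde e(z)$ is injective, because $e$ is an embedding. Choose a linear isomorphism $J$ from $\R^{m-k}$ to a complement of its image. Then
\[
y'=\tilde e(q,y)+Jw
\]
is a change of variables $(y,w)\mapsto y'$ depending on $q$. The function $F'(q,y')=F(q,y)+|w|^2$ satisfies $Z(N_{F'})=Z$ near $z$, including the action.

To glue, consider the sheaf on $Q_m$ whose sections over an open set are its closed Lagrangian submanifolds. A section over a closed subset extends to a neighbourhood \cite[II.3.3.1]{God}. Call a section over a subset of $Z$ a \emph{solution} if each of its germs satisfies $Z(N)=Z$ as isotropic spaces. By the first paragraph, $Z$ has a locally finite cover by compact sets $Y_1,Y_2,\dots$, each of which carries a solution.

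Suppose that $N$ is a solution over $Y=Y_1\cup\dots\cup Y_r$ and that $N'$ is a solution over $Y_{r+1}$. Theorem \ref{rigid} gives a Hamiltonian $H_t\in I_C^2$, defined near $Y\cap Y_{r+1}$, whose flow carries $N'$ to $N$ there. Multiply $H_t$ by a compactly supported function equal to $1$ near $Y\cap Y_{r+1}$. The new time-one flow $\psi$ is defined everywhere and fixes $C$ pointwise. It agrees with the old one near $Y\cap Y_{r+1}$, because the points of that set do not move.

By \eqref{adm}, $\psi N'$ is a solution over $Y_{r+1}$, and it agrees with $N$ over $Y\cap Y_{r+1}$. Thus $N$ extends to a solution over $Y\cup Y_{r+1}$. Induction and local finiteness give a solution over $Z$. Extend it to a neighbourhood of $Z$, and shrink this neighbourhood so that $N$ has no other intersection with $C$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
The functor $\WW\to\WWi$ is an isomorphism of categories. The functor $\Xi\colon\WW\to\Iso$ is faithful, and its image consists exactly of the Lagrangian spaces. In particular, these form a subcategory $\Lag$ of $\Iso$, and
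\[
\WW\cong\WWi\cong\Lag .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{names} and Proposition \ref{functor}, it is enough to prove the statements about $\Xi$ for morphisms $\pt\to X$. Lemmas \ref{moves}(c) and \ref{local}(a) show that every space of trajectories is Lagrangian. Theorem \ref{exist} shows that every Lagrangian space occurs.

For faithfulness, let $N\subset Q_m$ and $N'\subset Q_{m'}$ be presentations whose isotropic spaces are isomorphic. Identify both with a single space $Z$. It has two embeddings,
\[
(j,e)\colon Z\to X\times\R^m,\qquad(j,e')\colon Z\to X\times\R^{m'} .
\]
By Lemma \ref{moves}(b) for trivial bundles, we may replace $N$ and $N'$ by presentations in $Q_{m+m'}$, in which $Z$ is embedded by $(j,e,0)$ and $(j,0,e')$ respectively.

Extend $e'$ to a smooth map $h(x,y)$ on a neighbourhood of $(j,e)(Z)$. For the appropriate sign, the flow of the Hamiltonian $\pm\langle\eta',h(x,y)\rangle$ preserves $C$ and acts on it by
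\[
(x,y,y')\mapsto(x,y,y'+t\,h(x,y)).
\]
Its time-one map is admissible and changes the first embedding to $(j,e,e')$. The symmetric construction does the same for the second.

By \eqref{adm}, we may thus assume that $Z(N)=Z(N')$ as subspaces of $C$, with the same action. Theorem \ref{rigid}, together with \eqref{adm} and Lemma \ref{moves}(a), gives $\langle N\rangle=\langle N'\rangle$.

Finally, $\Xi$ factors through $\WW\to\WWi$. This functor is therefore injective on morphisms, and it is surjective by Lemma \ref{full}.
\end{proof}

\section{Compact symplectic manifolds}
The proof above passes through open subsets, which are not objects of $\WWc$. In this section we replace them by small families of perturbations parametrized by tori.

Let $T^k=(\R/\mathbb Z)^k$. Let $\TT_k=T^k\times T^k$, with coordinates $(s,\tau)$ and symplectic form $d\tau\wedge ds$, and let $B_k=\{s=0\}$.

\begin{lemma}\label{torus}
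Let $L\to Q$ be a Lagrangian immersion of a compact manifold. Let $O$ be a neighbourhood of its image, and let $g\colon Y\to Q$ be a smooth map. For some $k$, there is a compact immersed canonical relation $\Lambda\colon\TT_k\rel Q$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\Lambda\to Q$ takes values in $O$ and is transversal to $g$.
\item[(b)] $\Lambda\circ B_k=L$ transversally.
\item[(c)] The induced map $L\to B_k$ is an embedding, and it lifts to $\R^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an embedding $e\colon L\to(-\frac14,\frac14)^k$. Extend $L\to Q$ to a local symplectomorphism $\varphi$ near the zero section of $T^*L$. For small $\delta$, the map
\[
\sigma(l,c)=\varphi\big(d_l\langle c,e\rangle\big),\qquad l\in L,\ |c|<\delta,
\]
is a submersion into $O$. So $\Sigma=\{(l,c,y)\mid\sigma(l,c)=g(y)\}$ is a manifold.

Choose a smooth map $a\colon T^k\to\{|c|<\delta\}$ with $a(s)=s$ near $0$, transversal to the projection $\Sigma\to\R^k$. This is possible by the relative transversality theorem, since $a$ is a submersion near $0$. Let $\Lambda=L\times T^k$, mapped to $\overline{\TT}_k\times Q$ by
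\begin{equation}\label{Lambda}
(l,s)\mapsto\big((s,-da_s^{T}e(l)),\ \sigma(l,a(s))\big).
\end{equation}
This is the graph of the differential of $\langle a(s),e(l)\rangle$, followed by a local symplectomorphism. It is therefore a Lagrangian immersion. Property (a) follows from the choice of $a$. Properties (b) and (c) follow by setting $s=0$, where $\tau=-e(l)$.
\end{proof}

\begin{theorem}\label{compact}
The functor $\Xi\colon\WWc\to\Lag$ is faithful. Its image consists exactly of the compact Lagrangian spaces over products of compact symplectic manifolds.
\end{theorem}
\begin{proof}
As before, it is enough to treat morphisms $\pt\to X$. Their spaces of trajectories are clearly compact.

\medskip\noindent\emph{Every compact Lagrangian space occurs.}
By Theorem \ref{exist}, write it as $Z=Z(N)$ with $N\subset Q_m$. Replace $N$ by the interior of a compact neighbourhood of $Z$ in $N$. For small $\delta$, the set $\{|\eta|\le\delta\}\subset N$ is then compact.

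Choose $a\colon T^m\to\{|c|<\delta\}$ with $a(s)=s$ near $0$, transversal to $\eta\colon N\to\R^m$. Define $\Lambda\colon\TT_m\rel T^*\R^m$ by \eqref{Lambda}, with $L=\R^m$, $e=\id$ and $\sigma(y,c)=(y,c)$. Then $\Lambda\circ B_m$ is the zero section. Regard $N$ as an immersed relation $T^*\R^m\rel X$. The composite
\[
N\circ\Lambda=\{(n,s)\mid\eta(n)=a(s)\}
\]
is transversal and compact. So $[N\circ\Lambda][B_m]$ is a morphism of $\WWc$. By \eqref{swap}, applied in $\WWi$, its space of trajectories is $Z$.

\medskip\noindent\emph{Normal form.}
By Lemma \ref{two}, a morphism $f$ has the form $[R_{\Delta_P}][N]$, with $N$ compact and immersed. Since $X\times\Delta_P$ is embedded, $Z=\Xi(f)$ is a closed subspace of $N$. Apply Lemma \ref{torus} to $N$, with $g$ the inclusion of $X\times\Delta_P$. This gives $f=[R_{\Delta_P}\circ\Lambda][B_k]$.

Using \eqref{swap} and changing notation, we obtain
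\[
f=[R_{B_k}][N],\qquad N\to Q=X\times\overline{\TT}_k\ \text{ compact and immersed},
\]
where now $Z\to B_k$ is an embedding that lifts to $\R^k$. The immersion $N\to Q$ is injective on the compact set $Z$, so it is an embedding near $Z$. Near $C=X\times B_k$ we identify $Q$ with $Q_{T^k}$.

\medskip\noindent\emph{Faithfulness.}
Let $N$ and $N'$ be two such normal forms with isomorphic spaces of trajectories. We follow the proof of Theorem \ref{main}.

To increase $k$, take the product with the circle $\{\tau=0\}\subset\TT_1$. It meets $B_1$ transversally in one point, so $f$ is unchanged. Next, match the two embeddings of $Z$ by the flows of Hamiltonians $\pm\langle\eta',h\rangle$. Here $h$ is defined on all of $X\times T^k$, and the Hamiltonian is cut off outside a neighbourhood of $C$. Finally, apply Theorem \ref{rigid} to the embedded germs, and cut off its Hamiltonian outside a neighbourhood of $Z$.

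All these flows are admissible symplectomorphisms of the compact manifold $Q$, so they preserve the morphisms in $\WWc$. We may therefore assume that $N$ and $N'$ have neighbourhoods of $Z$ with the same embedded image.

The complements of these neighbourhoods are compact, and their images miss $C$. Hence the two immersions coincide over $X\times O$, for some neighbourhood $O$ of $B_k$. Regard them as relations $\TT_k\rel X$. Apply Lemma \ref{torus} to $B_k\subset\TT_k$, with this $O$ and with $g\colon N\to\TT_k$. We obtain $\Lambda\colon\TT_l\rel\TT_k$, which is transversal to both relations and satisfies $N\circ\Lambda=N'\circ\Lambda$. Thus
\[
[N][B_k]=[N\circ\Lambda][B_l]=[N'\circ\Lambda][B_l]=[N'][B_k].
\]
By \eqref{swap}, the two morphisms are equal.
\end{proof}

\section{Examples}
\subsection{Clean compositions}
\begin{corollary}
The morphisms in $\WW(X,Y)$ whose space of trajectories is smooth correspond bijectively to isomorphism classes of smooth maps $Z\to\overline X\times Y$ whose differential has Lagrangian image at every point. Here the components of $Z$ may have different, but bounded, dimensions.
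\end{corollary}
\begin{proof}
A smooth space has at most one action. The condition on the differential is necessary by Proposition \ref{maximal}. If it holds, the constant rank theorem shows that $Z$ is locally $Z_F$ with $F=0$. Now apply Theorem \ref{main}.
\end{proof}

So a clean composite is determined by its fibre product and the map to $X\times Y$. The pairs $(L,k)$ of \cite{LW} correspond to the spaces $L\times\R^k$. Two clean intersections of pairs of Lagrangian submanifolds, in any two symplectic manifolds, define the same endomorphism of $\pt$ if and only if they are diffeomorphic.

\subsection{Endomorphisms of the point and isomorphisms}
The monoid $\WW(\pt,\pt)$ consists of the spaces that are locally critical schemes of functions, where the function is remembered modulo constants and the square of its Jacobian ideal. By Theorem \ref{exist}, each of them is globally the intersection of a Lagrangian submanifold of some $T^*\R^m$ with the zero section.

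\begin{example}
The action cannot be omitted. The functions $y^4$ and $-y^4$ have the same critical scheme $V(y^3)$. They define different morphisms, because no substitution $y\mapsto cy+\cdots$ takes one to the other modulo $y^6$.
\end{example}

\begin{corollary}
The invertible morphisms of $\WW$ are the graphs of symplectomorphisms.
\end{corollary}
\begin{proof}
Let $Z$ be invertible in $\Lag$. For every space $T$, the functor $\operatorname{Hom}(T,-)$ turns $X\leftarrow Z\to Y$ into an invertible span of sets, whose two legs must be bijections. So $Z\to X$ and $Z\to Y$ are isomorphisms, and $Z$ is the graph of a symplectomorphism. The claim follows from the faithfulness of $\Xi$.
\end{proof}

\subsection{Handles in the Poisson sigma model}
Let $G\rightrightarrows M$ be a Hausdorff symplectic groupoid. A surface of genus $g\ge1$ with one boundary component is obtained by attaching $2g$ bands to a disc. The corresponding morphism $H_g\colon\pt\to G$ is the composite of the Lagrangian submanifold
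\[
\{(a_1,b_1,a_1^{-1},b_1^{-1},\dots,a_g,b_g,a_g^{-1},b_g^{-1})\}\subset G^{4g}
\]
with the graph of the iterated product. (Surface operations in this model are also the subject of \cite{Surf}.) The space $\Xi(H_g)$ is the scheme of tuples $(a_i,b_i)$ of loops at a common point of $M$, mapped to $G$ by $\prod[a_i,b_i]$. By Theorem \ref{main}, this Lagrangian space is a complete invariant of $H_g$.

Take $G=T^*K=K\times\mathfrak k^*$, with $K$ compact and connected. The loops at $\xi$ form the connected stabilizer $K_\xi$. Every element of a compact connected semisimple group is a commutator \cite{Goto}. So the image of $\Xi(H_g)$ is
\[
\{(k,\xi)\mid k\in[K_\xi,K_\xi]\}
\]
for every $g\ge1$. The morphisms $H_g$ nevertheless remember the genus when $\dim K>0$, since the fibre over $(1,0)$ contains the tuples in $K^{2g}$ with trivial product of commutators, and its tangent space at the trivial tuple has dimension $2g\dim K$.

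For $K=SU(3)$, the image has three parts. The value $\xi=0$ gives the zero section, and $k=1$ gives the cotangent fibre at $1$. In the remaining case $\xi$ has a double eigenvalue, and $k\neq1$ fixes its simple eigenline pointwise. These pairs are the nonzero conormal vectors of the hypersurface $\{k\ne1\mid\det(k-1)=0\}$. After dividing by conjugation, this is the description conjectured at the end of \cite{Con}.

\section{Extensions and perspectives}
We close with the cases that our results do not cover.

\subsection{Compact embedded relations}
The relations $N\circ\Lambda$ of Section 5 are in general only immersed. We do not know whether $\Xi$ stays faithful when all manifolds are compact and all relations are required to be embedded. Under monotonicity hypotheses, Floer theory provides global invariants in that setting \cite{WW}.

\subsection{Infinite dimensions}
All our symplectic manifolds are finite dimensional. For the weak symplectic Banach manifolds of \cite{Con}, even a linear composite of canonical relations may fail to be Lagrangian. An extension of Theorem \ref{main} to that setting would need additional hypotheses, presumably of Fredholm type.

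\subsection{Quantization}
By Theorem \ref{main}, a functor on canonical relations that respects strongly transversal composition extends uniquely to $\Lag$. Its value on a singular composite then depends only on the scheme of trajectories and the action. It is natural to seek a symbol calculus for oscillatory integrals with degenerate phase that is formulated directly on these spaces.

\begin{thebibliography}{PTVV}
\bibitem[Bu]{Bus} V. Bussi, \emph{Categorification of Lagrangian intersections on complex symplectic manifolds using perverse sheaves of vanishing cycles}, arXiv:1404.1329.
\bibitem[Ca]{Cal} D. Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. 643 (2015), 1--23.
\bibitem[CC]{CC} A. S. Cattaneo, I. Contreras, \emph{Relational symplectic groupoids}, Lett. Math. Phys. 105 (2015), 723--767.
\bibitem[Co]{Con} I. Contreras, \emph{Relational symplectic groupoids and Poisson sigma models with boundary}, PhD thesis, University of Z\"urich, arXiv:1306.3943.
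\bibitem[CM]{CM} P. Crooks, M. Mayrand, \emph{The Moore--Tachikawa conjecture via shifted symplectic geometry}, arXiv:2409.03532.
\bibitem[Gd]{God} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.
\bibitem[GG]{GG} M. Golubitsky, V. Guillemin, \emph{Contact equivalence for Lagrangian manifolds}, Adv. Math. 15 (1975), 375--387.
\bibitem[Gt]{Goto} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949), 270--272.
\bibitem[H]{Hor} L. H\"ormander, \emph{Fourier integral operators I}, Acta Math. 127 (1971), 79--183.
\bibitem[J1]{J15} D. Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015), 289--367.
\bibitem[J2]{J19} D. Joyce, \emph{Algebraic geometry over $C^\infty$-rings}, Mem. Amer. Math. Soc. 260 (2019).
\bibitem[JS]{JS} D. Joyce, P. Safronov, \emph{A Lagrangian neighbourhood theorem for shifted symplectic derived schemes}, Ann. Fac. Sci. Toulouse Math. 28 (2019), 831--908.
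\bibitem[LW]{LW} D. Li-Bland, A. Weinstein, \emph{Selective categories and linear canonical relations}, SIGMA 10 (2014), 100.
\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013), 271--328.
\bibitem[R]{Surf} \emph{Relational surface operations and quantum sewing in the Poisson sigma model}, arXiv:2612.09892.
\bibitem[T]{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier 18 (1968), 177--240.
\bibitem[WW]{WW} K. Wehrheim, C. Woodward, \emph{Functoriality for Lagrangian correspondences in Floer theory}, Quantum Topol. 1 (2010), 129--170.
\bibitem[W1]{W10} A. Weinstein, \emph{Symplectic categories}, Port. Math. 67 (2010), 261--278.
\bibitem[W2]{W11} A. Weinstein, \emph{A note on the Wehrheim--Woodward category}, J. Geom. Mech. 3 (2011), 507--515.
\end{thebibliography}
\end{document}
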